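\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,mathtools,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\bipc}{\mathsf{bi\text{-}IPC}}
\newcommand{\gd}{\mathsf{bi\text{-}GD}}
\newcommand{\up}{{\uparrow}}
\newcommand{\down}{{\downarrow}}
\newcommand{\coneg}{{\sim}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\Prof}{\mathrm{Prof}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\Err}{\mathrm{Err}}
\newcommand{\Car}{\mathrm{Car}}
\newcommand{\Node}{\mathrm{Node}}
\newcommand{\C}{\mathfrak{C}}
\newcommand{\EE}{\mathsf{2EXPTIME}}
\newcommand{\NP}{\mathsf{NP}}

\title[Decidability of bi-intermediate logics of trees and of co-trees]{All Finitely Axiomatizable Bi-Intermediate Logics of Trees and of Co-Trees are Decidable}
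\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\gd$ be bi-intuitionistic logic with the axiom $(p\to q)\lor(q\to p)$. Martins and Moraschini showed that one extension of $\gd$, the logic of the finite combs, is finitely axiomatizable and decidable, and deduced that local tabularity is decidable over $\gd$. We prove that \emph{every} finitely axiomatizable extension of $\gd$ is decidable and Kripke complete, and that deciding $\psi\in\gd+\varphi$ from $\varphi$ and $\psi$ is $\EE$-complete.

These logics may lack the finite model property, but one can decide which of them have it. We also show that local tabularity over $\gd$ is $\NP$-complete. Derivability, the finite model property and local tabularity all become undecidable when width one is replaced by width two.
\end{abstract}

\maketitle

\section{Introduction}

Bi-intuitionistic logic $\bipc$ has, besides the intuitionistic connectives, a \emph{co-implication} $\gets$. In a Kripke model, $\alpha\gets\beta$ holds at $x$ when some $y\le x$ satisfies $\alpha$ but not $\beta$. Since formulas look in both directions of the order, the extensions of $\bipc$ are close relatives of tense logics. We are concerned with the extensions of
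\[
\gd\coloneqq\bipc+(p\to q)\lor(q\to p),
\]
the logic of co-trees. Reversing the order turns each result about them into one about the bi-intermediate logics of trees.

Bezhanishvili, Martins and Moraschini \cite{BMM} proved that $\gd$ has continuum many extensions, and that the locally tabular ones are those not contained in the logic $Log(FC)$ of the finite combs. Martins and Moraschini \cite{MM} then found a finite axiomatization of $Log(FC)$. As this logic has the finite model property (FMP), they concluded that it is decidable, and hence that one can decide whether $\gd+\varphi$ is locally tabular. Their theorem concerns the decidability of a single logic and states no complexity bound.

Our main result, Theorem \ref{main}, strengthens both conclusions. Every logic $\gd+\varphi$ is decidable, by one algorithm that takes $\varphi$ as part of its input, and this problem is $\EE$-complete. Finite axiomatizability cannot be dropped, for reasons of cardinality. Nor could the result be obtained through the FMP, which we show to fail for some $\gd+\varphi$. As for properties of logics, we prove that local tabularity is $\NP$-complete, and that tabularity and the FMP are decidable too. Finally, the axiom of $\gd$ is the first of the bounded width axioms, and Theorem \ref{width} shows that decidability is lost at the second.

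For tense logics of \emph{linear} orders, the decidability of all finitely axiomatizable logics and of their main properties is due to Wolter \cite{W1,W2}, and the complexity of these logics was found by Litak and Wolter \cite{LW}. For arbitrary transitive tense logics most properties are undecidable, by Chagrov and Shehtman \cite{CS} and Chen and Takahashi \cite{CT}. Our Theorem \ref{width} follows their general scheme, in which a logic collapses or not according to the answer to an undecidable problem.

The central argument describes the part of a model below a point by a finite \emph{profile}, in the spirit of the composition method \cite{Shelah}. We generate a finite graph of profiles by three rules, one of which resembles the limit transitions of B\"uchi's automata on ordinals \cite{Buchi}. Each vertex is realized by a well-founded Kripke frame (Proposition \ref{sound}). The main step is the converse: the graph accounts for every bi-Esakia co-tree (Proposition \ref{complete}). The axiomatization in \cite{MM} is neither used nor reproved. Our $\NP$ bound is a quantitative form of the selection of points in the FMP proof of that paper.

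\section{Preliminaries}

\subsection{Posets and frames}

We write $\up A$ and $\down A$ for the upset and the downset generated by $A$. An immediate predecessor of a point is called a \emph{child} of it. By a \emph{frame} we mean a nonempty upward directed poset whose principal upsets are chains. A \emph{co-tree} is a frame with a greatest element, its \emph{co-root}. The connected components of a downset of a frame are frames. For $k\ge0$, the co-tree $\langle T_1,\dots,T_k\rangle$ is the disjoint union of the frames $T_i$ with a new co-root added.

An order preserving map $f$ satisfies the \emph{up condition} at $x$ if $f[\up x]=\up f(x)$, and the \emph{down condition} at $x$ if $f[\down x]=\down f(x)$. It is a \emph{bi-p-morphism} if it satisfies both everywhere.

\subsection{Logics and conditions}

Formulas are evaluated in the upsets of a poset $X$, with
\[
U\to V=X\sm\down(U\sm V)\quad\text{and}\quad U\gets V=\up(U\sm V).
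\]
We put $\neg\alpha\coloneqq\alpha\to\bot$ and $\coneg\alpha\coloneqq\top\gets\alpha$. Every frame validates $\gd$. The extensions of $\bipc$ correspond to the varieties of bi-Heyting algebras, so each is complete for its subdirectly irreducible (SI) algebras. A logic is \emph{tabular}, is \emph{locally tabular}, or has the \emph{FMP} when its variety is, respectively, generated by a finite algebra, locally finite, or generated by its finite members.

A \emph{condition} is a Boolean combination of inequalities $\alpha\le\beta$ between formulas. It is \emph{satisfiable} in a frame if it holds under some valuation. By directedness, the value of $\neg(\alpha\gets\beta)$ is the whole frame if $\alpha\le\beta$ holds, and is empty otherwise. So each condition $\chi$ yields a formula $\chi^*$ of linear size that is true everywhere if $\chi$ holds, and nowhere otherwise.

We often write conditions set-theoretically. Call the values of formulas and their complements \emph{definable}. If $A$ is a finite intersection of definable sets, then $\up A$ and $\down A$ are definable, and the inclusion of $A$ in a finite union of definable sets is an inequality.

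\subsection{Bi-Esakia co-trees}

A \emph{bi-Esakia space} is a compact ordered space in which $\up A$ and $\down A$ are clopen for clopen $A$, and in which $x\nleq y$ implies that some clopen upset contains $x$ and omits $y$. Valuations on it take clopen upsets as values. We use the following standard facts \cite{Esakia}. Principal downsets are closed. Each point of a closed set lies between a minimal and a maximal point of that set. If $A,B$ are closed and $\up A\cap B=\emptyset$, then some clopen upset contains $A$ and is disjoint from $B$.

The \emph{comb} $\C_k$ consists of a chain $x_1<\dots<x_k$ and, for each $i$, a further minimal child $x_i'$ of $x_i$. The logic of all $\C_k$ with $k\ge1$ is $Log(FC)$.

\begin{Theorem}[{\cite[Thms.~3.1, 3.6, 5.1 and Cor.~5.31]{BMM}}]\label{known}
The SI algebras of $\gd$ are, up to isomorphism, the algebras of clopen upsets of bi-Esakia co-trees. An extension $L$ of $\gd$ is locally tabular iff $L\nsubseteq Log(FC)$.
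\end{Theorem}

\begin{Lemma}\label{cone}
If $z$ is a point of a bi-Esakia co-tree $X$, then the subspace $\down z$ is a bi-Esakia co-tree.
\end{Lemma}

\begin{proof}
Compactness and separation are inherited. A clopen subset of $\down z$ has the form $A\cap\down z$ with $A$ clopen in $X$, and its upset in $\down z$ is $\up A\cap\down z$. If $z\in A$, its downset is $\down z$. Otherwise it lies in a clopen downset $E$ omitting $z$, and its downset is $\down(A\cap E)\cap\down z$, because principal upsets are chains.
\end{proof}

\section{A Decision Procedure for the Extensions of $\gd$}

This section is devoted to the following result.

\begin{Theorem}\label{main}
Let $\varphi$ and $\psi$ range over all formulas.
\begin{enumerate}[\normalfont(i)]
\item Every logic $\gd+\varphi$ is decidable, and is complete for its countable well-founded frames.
\item Deciding whether $\psi\in\gd+\varphi$, given $\varphi$ and $\psi$, is $\EE$-complete.
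\item Some logic $\gd+\varphi$ lacks the FMP. It is decidable whether $\gd+\varphi$ has the FMP, and whether it is tabular.
\item Deciding whether $\gd+\varphi$ is locally tabular is $\NP$-complete. Equivalently, $Log(FC)$ is $\mathsf{coNP}$-complete.
\end{enumerate}
\end{Theorem}

Subsections \ref{s1}--\ref{s4} establish (i) and the upper bound in (ii). The remaining three treat the FMP, the lower bound and local tabularity.

\subsection{Labellings and Profiles}\label{s1}

Fix a set $\Sigma$ of $n\ge1$ formulas closed under subformulas. A set $t\subseteq\Sigma$ \emph{separates} $(\alpha,\beta)$ if $\alpha\in t$ and $\beta\notin t$. It is a \emph{type} if it obeys the classical truth tables of $\top,\bot,\land,\lor$ and, whenever it separates $(\alpha,\beta)$, it omits $\alpha\to\beta$ and contains $\alpha\gets\beta$. These requirements apply only to formulas in $\Sigma$. A type $t$ is \emph{final} if it separates $(\alpha,\beta)$ for all $\alpha\to\beta\in\Sigma\sm t$. For types $t$ and $s$ we put
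\[
t\sqsubseteq s\iff t\subseteq s\text{ and $t$ separates $(\alpha,\beta)$ for all }\alpha\to\beta\in s\sm t.
\]

\begin{Definition}
A \emph{labelling} of a downset of a frame is a map $\lambda$ from it to the types such that:
\begin{enumerate}[(L1)]
\item if $x\le y$, then $\lambda(x)\subseteq\lambda(y)$;
\item if $x\le y$ and $\alpha\to\beta\in\lambda(y)\sm\lambda(x)$, then $\lambda(z)$ separates $(\alpha,\beta)$ for some $z\in[x,y]$;
\item if $\alpha\gets\beta\in\lambda(y)$, then $\lambda(z)$ separates $(\alpha,\beta)$ for some $z\le y$.
\end{enumerate}
A labelling of a frame $T$ has a largest value, its \emph{top}. The \emph{profile} $\Prof(T)$ is the set of tops of labellings of $T$.
\end{Definition}

Labellings restrict to downsets, which is their advantage over truth assignments.

\begin{Lemma}\label{truth}
The labellings of a frame with final top are exactly the maps $x\mapsto\{\theta\in\Sigma:x\models\theta\}$ given by valuations. Hence, for $\coneg\theta\in\Sigma$, the frame refutes $\theta$ iff some labelling has a final top containing $\coneg\theta$. The same holds for bi-Esakia co-trees and continuous labellings.
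\end{Lemma}

\begin{proof}
A valuation clearly gives (L1), (L3) and a final top. In (L2), a witness $z\ge x$ to the failure of $\alpha\to\beta$ is comparable with $y$ and cannot be above it. Conversely, given $\lambda$, make $p$ true at $x$ iff $p\in\lambda(x)$, and argue by induction on formulas. The only case needing comment is $\alpha\to\beta\notin\lambda(x)$. Take $y\ge x$ labelled by the top. If $\alpha\to\beta\in\lambda(y)$, then (L2) supplies a witness. Otherwise $y$ is one, by finality.
\end{proof}

\begin{Lemma}\label{cap}
Let $U$ be a nonempty upset of a frame $T$, let $K=T\sm U$, and let $s$ be a type.
\begin{enumerate}[\normalfont(i)]
\item If a labelling of $T$ equals $s$ on $U$, then its top on each component of $K$ is $\sqsubseteq s$.
\item Let $\mu$ be a labelling of $K$ whose top on each component is $\sqsubseteq s$. Suppose that for all $y\in U$ and $\alpha\gets\beta\in s$, either $s$ separates $(\alpha,\beta)$, or $\alpha\gets\beta\in\mu(x)$ for some $x\in K\cap\down y$. Then extending $\mu$ by $s$ on $U$ gives a labelling of $T$.
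\end{enumerate}
\end{Lemma}

\begin{proof}
For (i), apply (L1) and (L2) to a point where the top of the component is attained and a point of $U$ above it. In (ii), (L1) and (L3) are immediate. For (L2), let $x\in K$ lie below $y\in U$, and let $\alpha\to\beta\in s\sm\mu(x)$. Take $w\in K$ above $x$ with $\mu(w)\sqsubseteq s$. Then $w\in[x,y]$. Either $\mu(w)$ separates $(\alpha,\beta)$, or $\alpha\to\beta\in\mu(w)$ and (L2) applies to $x\le w$.
\end{proof}

Say that $s$ \emph{covers} $(t_1,\dots,t_k)$ if $t_i\sqsubseteq s$ for all $i$ and, for each $\alpha\gets\beta\in s$, either $s$ separates $(\alpha,\beta)$ or some $t_i$ contains $\alpha\gets\beta$. Let $\Node(P_1,\dots,P_k)$ be the set of types that cover a member of $P_1\times\dots\times P_k$. This operation is monotone, and Lemma \ref{cap} gives
\begin{equation}\label{node}
\Prof(\langle T_1,\dots,T_k\rangle)=\Node(\Prof(T_1),\dots,\Prof(T_k)).
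\end{equation}

We shall also need a local test for being a labelling. Given upsets $U_\theta$ ($\theta\in\Sigma$) of a frame $T$, put $\nu(y)=\{\theta:y\in U_\theta\}$. Let $\Err(\nu)$ be the union of $\{y:\nu(y)\text{ is not a type}\}$ and of the sets
\[
U_{\alpha\gets\beta}\sm\up(U_\alpha\sm U_\beta)\quad\text{and}\quad U_{\alpha\to\beta}\cap\up\big(T\sm(U_{\alpha\to\beta}\cup\down F_{\alpha,\beta})\big),
\]
for $\alpha\gets\beta\in\Sigma$ and $\alpha\to\beta\in\Sigma$ respectively, where $F_{\alpha,\beta}=U_\alpha\sm(U_\beta\cup U_{\alpha\to\beta})$.

\begin{Lemma}\label{err}
The restriction of $\nu$ to a downset $D$ is a labelling iff $D\cap\Err(\nu)=\emptyset$. Consequently, for each type $t$ there is a condition that is satisfiable in a frame $T$ iff $t\in\Prof(T)$.
\end{Lemma}

\begin{proof}
The two displayed sets record the failures of (L3) and (L2) at $y$. For the second, note that if $x\le y\in U_{\alpha\to\beta}$, then every point of $F_{\alpha,\beta}$ above $x$ lies in $[x,y]$. The required condition has the $U_\theta$ as variables. It says that $\Err(\nu)=\emptyset$, and that $U_\theta\ne\emptyset$ exactly for $\theta\in t$.
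\end{proof}

\subsection{The Graph of Profiles}

Put $\kappa=2^n+n+2$. Reachability in a directed graph is understood to be reflexive.

\begin{Definition}
The directed graph $\Gamma$ has as vertices certain pairs $(t,P)$ of a type and a set of types. It is obtained from the empty graph by applying the following rules, in any fixed order, until they add nothing new.
\begin{itemize}
\item \emph{Step.} If $(t_1,P_1),\dots,(t_k,P_k)$ are vertices, $0\le k\le\kappa$, and $t$ covers $(t_1,\dots,t_k)$, add the vertex $(t,\Node(P_1,\dots,P_k))$ and an edge to it from each $(t_i,P_i)$.
\item \emph{Weakening.} If $(t,P)$ is a vertex and $P\subseteq Q$, add $(t,Q)$ and an edge to it from $(t,P)$.
\item \emph{Limit.} If $S=\{(t,P_1),\dots,(t,P_k)\}$ is a strongly connected component of the current graph, add $(t,P_1\cap\dots\cap P_k)$ and an edge to it from each member of $S$.
\end{itemize}
\end{Definition}

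Types can only grow along edges, so the members of a strongly connected component always share their type. There are at most $2^n2^{2^n}$ pairs, and hence $2^{2^{O(n)}}$ possible edges and instances of Step. Thus $\Gamma$ can be computed in time $2^{2^{O(n)}}$.

\begin{Definition}
\emph{Regular frames}, and certain operations on frames called \emph{contexts}, are defined by simultaneous induction.
\begin{itemize}
\item If $T_1,\dots,T_k$ are regular ($k\ge0$), then $\langle T_1,\dots,T_k\rangle$ is regular, and $T\mapsto\langle T,T_1,\dots,T_k\rangle$ is a context with \emph{side frames} $T_1,\dots,T_k$.
\item The composite of two contexts is a context, with the side frames of both.
\item If $C$ is a context, so is $C^\omega\colon T\mapsto\bigcup_{l<\omega}C^l[T]$, with the same side frames.
\item If $C$ is a context and $T$ is regular, then $C[T]$ is regular.
\end{itemize}
\end{Definition}

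Here $T$ is a downset of $C[T]$. The points of $C[T]\sm T$ above $T$ form a nonempty chain, the \emph{spine}, and each of them is above all of $T$. The components of the complement of the spine are $T$ and one or more copies of each of the finitely many side frames. Regular frames are countable and well-founded, but need not have a co-root.

A frame $T$ \emph{realizes} $(t,P)$ if $t\in\Prof(T)\subseteq P$.

\begin{Proposition}\label{sound}
Every vertex of $\Gamma$ is realized by a regular frame.
\end{Proposition}

\begin{proof}
We use induction on the construction of $\Gamma$. At the same time we assign to each edge $(t,P)\to(t',P')$ an operation $C$, either a context or the identity, with the following property: if $T$ realizes $(t,P)$, then $\Prof(C[T])\subseteq P'$, and each labelling of $T$ with top $t$ extends to one of $C[T]$ with top $t'$. For Weakening take the identity. For Step use Lemma \ref{cap} and \eqref{node}, with regular realizations of the other premises as side frames.

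For Limit, let $T$ realize $c\in S$. Choose a closed walk from $c$ through all of $S$, and let $C$ be the composite of the operations along it. If $C$ is the identity, then $T$ realizes all members of $S$, and the identity serves for the new edge. Otherwise we take $C^\omega$. A labelling of $T$ with top $t$ extends successively to all $C^l[T]$ with the same top, and hence to their union. On the other hand, any labelling of $C^\omega[T]$ attains its top $s$ in some $C^l[T]$. Each member of $S$ is realized by a downset lying between $C^l[T]$ and $C^{l+1}[T]$. Restricting to these downsets gives $s\in P_1\cap\dots\cap P_k$.
\end{proof}

\subsection{Continuous Labellings}

Let $X$ be a bi-Esakia co-tree. For $x\in X$, let $P(x)$ be the set of tops of \emph{continuous} labellings of $\down x$. Fix a continuous labelling $\lambda$ of $X$, and put
\[
c(x)\coloneqq(\lambda(x),P(x)).
\]

\begin{Lemma}\label{open}
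Every continuous labelling of $\down x$ extends to a continuous labelling of a clopen downset of $X$. Consequently, $x$ has an open neighbourhood $O_x$ such that $\lambda(y)=\lambda(x)$ and $P(y)\supseteq P(x)$ for all $y\in O_x$.
\end{Lemma}

\begin{proof}
Let $\mu$ be the given labelling. For each $\theta\in\Sigma$, choose a clopen upset $U_\theta$ of $X$ whose trace on $\down x$ is $\{y:\theta\in\mu(y)\}$. The resulting map $\nu$ is continuous and extends $\mu$. The set $\Err(\nu)$ is clopen, and is disjoint from $\down x$ by Lemma \ref{err}. By the same lemma, $\nu$ is a labelling on the clopen downset $D=X\sm\up\Err(\nu)$, which contains $x$.

In particular, $\mu(x)\in P(y)$ for all $y$ in the neighbourhood $D\cap\nu^{-1}(\mu(x))$ of $x$. To obtain $O_x$, intersect $\lambda^{-1}(\lambda(x))$ with one such neighbourhood for each member of $P(x)$.
\end{proof}

If $w$ is maximal in a clopen downset $K$, then every open neighbourhood $O$ of $w$ contains a clopen upset of $K$ containing $w$. To see this, separate $w$ from the closed set $K\sm O$.

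\begin{Lemma}\label{glue}
Let $K$ be a clopen downset of $X$, let $t_w\in P(w)$ for each $w\in\max K$, and let $F\subseteq\max K$ be finite. Then $K$ has a continuous labelling $\mu$ such that $\mu(w)=t_w$ for $w\in F$, and $\mu[\max K]\subseteq\{t_w:w\in\max K\}$.
\end{Lemma}

\begin{proof}
For $w\in\max K$, Lemma \ref{open} gives a continuous labelling $\nu_w$ of a clopen downset with $\nu_w(w)=t_w$. Choose a clopen upset $E_w$ of $K$ with $w\in E_w\subseteq\nu_w^{-1}(t_w)$ that omits $F\sm\{w\}$. Since principal upsets are chains, the clopen set $\down E_w$ is both an upset and a downset of $K$. Its maximal points lie in $E_w$. By compactness, finitely many of these sets cover $K$, and we include those with $w\in F$. Make them disjoint by subtracting from each the earlier ones, and use $\nu_w$ on what remains of $\down E_w$.
\end{proof}

\begin{Lemma}\label{step}
Suppose that $v$ is an isolated point of the space $\down v$. Then every $x<v$ lies below a child of $v$. Moreover, any list of at most two distinct children of $v$ extends to a list $y_1,\dots,y_k$ of distinct children, with $k\le\kappa$, such that
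\[
\lambda(v)\text{ covers }(\lambda(y_1),\dots,\lambda(y_k))\quad\text{and}\quad\Node(P(y_1),\dots,P(y_k))\subseteq P(v).
\]
\end{Lemma}

\begin{proof}
By Lemma \ref{cone} we may assume $X=\down v$. Then $K=X\sm\{v\}$ is a clopen downset whose maximal points are the children of $v$. This proves the first claim.

For each $\alpha\gets\beta\in\lambda(v)$ such that $\lambda(v)$ does not separate $(\alpha,\beta)$, put on the list a child whose label contains $\alpha\gets\beta$. One exists by (L3). With Lemma \ref{cap}(i), this gives the covering property. Next, for each type $s$, put on the list a child $w$ such that $P(w)$ has no member $\sqsubseteq s$, if there is such a child. The list has at most $\kappa$ entries.

Suppose that $s$ covers $(t_1,\dots,t_k)$, where $t_i\in P(y_i)$. By the last choice, \emph{every} child $w$ has some $t_w\in P(w)$ with $t_w\sqsubseteq s$, and we take $t_{y_i}=t_i$. Apply Lemma \ref{glue} with $F=\{y_1,\dots,y_k\}$, and label $v$ by $s$. Lemma \ref{cap}(ii) shows that $s\in P(v)$.
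\end{proof}

\subsection{The Completeness of the Graph}\label{s4}

\begin{Proposition}\label{complete}
For every $x\in X$, the pair $c(x)$ is a vertex of $\Gamma$.
\end{Proposition}

\begin{proof}
Suppose not. By Lemma \ref{open} and Weakening, the counterexamples form a closed set, so there is a minimal one, $r$. We replace $X$ by $\down r$. Thus $c(y)$ is a vertex for all $y\ne r$. There is such a $y$, since otherwise Lemma \ref{step}, Step with $k=0$ and Weakening would produce $c(r)$.

For a vertex $c$, let
\[
W_c\coloneqq\{x\in X:c(x)\text{ is a vertex reachable from }c\}.
\]
This set is open, again by Lemma \ref{open} and Weakening. For $y\ne r$ the set $W_{c(y)}$ contains $y$ and omits $r$, so it is not an upset. Among the vertices $c$ for which $W_c$ is not an upset, choose one from which the fewest vertices are reachable. Let $S$ be its strongly connected component.

Choose a clopen $Z\subseteq W_c$ with $\up Z\nsubseteq W_c$, and a minimal point $z$ of the closed set $\up Z\sm W_c$. Put $N=\up Z\cap\down z$. As $z\notin Z$, the set $N\sm\{z\}$ is nonempty. Moreover,
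\begin{equation}\label{inS}
c(y)\in S\quad\text{for all }y\in N\sm\{z\}.
\end{equation}
Indeed, $y\in W_c$ by the minimality of $z$. If $c(y)\notin S$, then $W_{c(y)}$ is an upset by the choice of $c$, whence $z\in W_{c(y)}\subseteq W_c$, which is false.

From now on we work in the bi-Esakia co-tree $\down z$, where $N$ is a clopen upset. We shall show that $c(z)$ is a vertex reachable from $S$, contradicting $z\notin W_c$.

If $z$ is isolated, it has a child $y\in N$. By Lemma \ref{step}, Step and Weakening, $c(z)$ is then reachable from $c(y)\in S$.

Suppose that $z$ is not isolated. By continuity and \eqref{inS}, $\lambda(z)$ is the common type of the members of $S$. Let $s$ belong to the second coordinate of every member of $S$. In view of Limit and Weakening, it suffices to prove that $s\in P(z)$.

Choose a clopen upset $U$ with $z\in U$ and $N\nsubseteq U$, and put
\[
N'\coloneqq U\cap\up(N\sm U),\qquad K\coloneqq\down z\sm N'.
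\]
Then $N'$ is a clopen upset with $z\in N'\subseteq N$, and every point of $N'$ lies strictly above a point of $K\cap N$.

\smallskip
\noindent\textbf{Claim.} \emph{If $w\in\max K$ and $w\notin N$, then $P(w)$ has a member $\sqsubseteq s$.}

\smallskip
\noindent\emph{Proof of the Claim.} Choose a clopen upset $E$ of $K$ with $w\in E\subseteq O_w\sm N$. The clopen set $\up E\cap N'$ contains $z$. Let $v$ be a minimal point of it. Then $v$ is isolated in $\down v$, so $v\ne z$ and $c(v)\in S$.

As $v$ lies strictly above a point of $E$, it has a child $w'\in\up E$. The minimality of $v$ gives $w'\in K$, and therefore $w'\in E$. As $v$ lies strictly above a point of $N$, it also has a child $y\in N$. Note that $y\ne w'$ and $c(y)\in S$.

Extend $y,w'$ to a list $y,w',y_3,\dots,y_k$ as in Lemma \ref{step}. Since $w'\in O_w$, we have $\lambda(w)=\lambda(w')$ and $P(w)\subseteq P(w')$. We may thus apply Step with $c(w)$ in the place of $c(w')$. This gives an edge from $c(y)$ to
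\[
c'\coloneqq\big(\lambda(v),\Node(P(y),P(w),P(y_3),\dots,P(y_k))\big),
\]
and Weakening gives an edge from $c'$ to $c(v)$. Hence $c'\in S$. So $s$ belongs to the second coordinate of $c'$, and the Claim follows from the definition of $\Node$.

\smallskip
Now $K$ is the disjoint union of the clopen downsets $K_1=\down(K\cap N)$ and $K_2=K\sm K_1$. The maximal points $w$ of $K_1$ lie in $N\sm\{z\}$, so they satisfy $s\in P(w)$ by \eqref{inS}. The Claim applies to the maximal points of $K_2$. Using Lemma \ref{glue} twice, we obtain a continuous labelling of $K$ that equals $s$ on $\max K_1$ and is $\sqsubseteq s$ on $\max K_2$. Every point of $N'$ lies above a point of $\max K_1$. By Lemma \ref{cap}(ii), labelling $N'$ by $s$ yields a continuous labelling of $\down z$. Thus $s\in P(z)$.
\end{proof}

Given $\varphi$ with $\coneg\varphi\in\Sigma$, call a set of types \emph{valid} if it has no final member containing $\coneg\varphi$. By Lemma \ref{truth}, a frame validates $\varphi$ iff its profile is valid.

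\begin{Corollary}\label{decide}
Let $\Sigma$ consist of the subformulas of $\coneg\varphi$ and $\coneg\psi$. The following are equivalent:
\begin{enumerate}[\normalfont(i)]
\item $\psi\notin\gd+\varphi$;
\item $\Gamma$ has a vertex $(t,P)$ such that $t$ is final, $\coneg\psi\in t$, and $P$ is valid;
\item some regular frame validates $\varphi$ and refutes $\psi$.
\end{enumerate}
\end{Corollary}

\begin{proof}
If (i) holds, Theorem \ref{known} gives a bi-Esakia co-tree that validates $\varphi$ and refutes $\psi$. Let $\lambda$ come from a refuting valuation, and let $r$ be the co-root. By Lemma \ref{truth} and Proposition \ref{complete}, the pair $c(r)$ witnesses (ii). Proposition \ref{sound} and Lemma \ref{truth} show that (ii) implies (iii). Clearly (iii) implies (i).
\end{proof}

\subsection{The Finite Model Property}

Let $\Sigma$ now consist of the subformulas of $\coneg\varphi$. For a frame $T$, let $\Fin(T)$ be the set of all $P$ such that every formula refuted by $T$ is refuted by a finite co-tree with profile $P$. Equivalently, every condition satisfiable in $T$ is satisfiable in such a co-tree.

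For each $P\notin\Fin(T)$ choose a condition witnessing this fact, using disjoint sets of variables. Their conjunction $\chi_T$ is satisfiable in $T$, and every finite co-tree in which it is satisfiable has its profile in $\Fin(T)$.

\begin{Lemma}\label{fmpcrit}
The logic $\gd+\varphi$ has the FMP iff $\Fin(T)$ has a valid member for every regular frame $T$ with valid profile.
\end{Lemma}

\begin{proof}
Sufficiency follows from Corollary \ref{decide}. For necessity, such a $T$ shows that $\neg\chi_T^*\notin\gd+\varphi$. So $\chi_T$ is satisfiable in a finite co-tree validating $\varphi$.
\end{proof}

It remains to compute the pairs $(\Prof(T),\Fin(T))$ for regular $T$. Let $M$ be a set of profiles of finite co-trees, and let $M_1,\dots,M_k\subseteq M$. Define $\Omega(M_1,\dots,M_k;M)$ as the set of profiles of finite co-trees $F$ with a nonempty upset $u$ such that:
\begin{itemize}
\item each component of $F\sm u$ has its profile in $M$;
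\item below each minimal point of $u$ there are $k$ distinct components of $F\sm u$ with profiles in $M_1,\dots,M_k$ respectively.
\end{itemize}

\begin{Lemma}\label{omega}
Let $U$ be a nonempty upset of a frame $T$ such that $T\sm U$ has finitely many components up to isomorphism. Let $M$ be the union of the sets $\Fin(K)$ over these components $K$. Let $T_1,\dots,T_k$ be distinct components lying below every point of $U$, and put $\Omega=\Omega(\Fin(T_1),\dots,\Fin(T_k);M)$.
\begin{enumerate}[\normalfont(i)]
\item $\Fin(T)\subseteq\Omega$.
\item Suppose that a valuation on $T$ refutes $\theta$, and consider its labelling with respect to the set $\Sigma'$ of subformulas of $\coneg\theta$. If this labelling has a constant value $s$ on $U$, and $s$ covers the tuple of its tops on $T_1,\dots,T_k$, then each $P\in\Omega$ is the profile of a finite co-tree refuting $\theta$.
\end{enumerate}
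\end{Lemma}

\begin{proof}
(i) For a new variable $u$, let $\gamma^u$ result from a formula $\gamma$ by replacing each $\alpha\to\beta$ with $\alpha\to(\beta\lor u)$. At a point outside $u$, the formula $\gamma^u$ evaluates $\gamma$ within the component of that point. With further variables $a_i$ and $A_i=a_i\sm u$, the following is therefore a condition: $u$ is nonempty; each component of its complement satisfies one of the finitely many $\chi_K$; the $A_i$ are pairwise disjoint downsets, hence unions of components; the components in $A_i$ satisfy $\chi_{T_i}$; and $u\subseteq\up A_i$ for all $i$.

This condition is satisfiable in $T$ with $u=U$, because valuations on the components can be combined by making their variables true on $U$. A finite co-tree in which it is satisfiable has its profile in $\Omega$.

(ii) Let $F$ and $u$ witness $P\in\Omega$. To each component $F'$ of $F\sm u$ assign a component $K$ of $T\sm U$ with $\Prof(F')\in\Fin(K)$. Use $T_1,\dots,T_k$ for the distinguished components below each minimal point of $u$. By Lemma \ref{err}, we can replace $F'$ by a finite co-tree with the same $\Sigma$-profile that has a $\Sigma'$-labelling with the same top as the given one on $K$. By \eqref{node}, these replacements do not change the profile of $F$. By Lemma \ref{cap}, labelling $u$ by $s$ completes a $\Sigma'$-labelling. Its top $s$ is final and contains $\coneg\theta$.
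\end{proof}

\begin{Proposition}\label{fmp}
It is decidable whether $\gd+\varphi$ has the FMP, and whether it is tabular.
\end{Proposition}

\begin{proof}
Lemma \ref{omega}, with $U$ consisting of the co-root, gives
\begin{equation}\label{finnode}
\Fin(\langle T_1,\dots,T_k\rangle)=\Omega\big(\Fin(T_1),\dots,\Fin(T_k);\textstyle\bigcup_i\Fin(T_i)\big).
\end{equation}
Next, let $C$ be a context, put $T^l=C^l[T]$, and let $M$ be the union of the sets $\Fin(K)$ over the side frames $K$ of $C$. Let $U_l$ be the part of the spine of $C^\omega[T]$ outside $T^l$. Any labelling of $C^\omega[T]$ attains its top $s$ in some $T^l$, and then equals $s$ on $U_l$. Also, $s$ covers $(s)$. So Lemmas \ref{cap} and \ref{omega}, applied to the sets $U_l$, give
\begin{align}
\Prof(C^\omega[T])&=\textstyle\bigcup_l\{s\in\Prof(T^l):\text{each side frame has a type $\sqsubseteq s$ in its profile}\},\label{proflim}\\
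\Fin(C^\omega[T])&=\textstyle\bigcap_l\Omega\big(\Fin(T^l);M\cup\Fin(T^l)\big).\label{finlim}
\end{align}

These operations are effective. At most $n$ entries of a tuple are needed to account for the co-implications in a type. Hence $\Node$ is unaffected by a further copy of an argument that already occurs $n$ times. In particular, the profiles of finite co-trees can be listed. The set $\Omega(M_1,\dots,M_k;M)$ is the least set $\Omega$ that contains
\begin{itemize}
\item $\Node(P_1,\dots,P_k,Q_1,\dots,Q_j)$ whenever $P_i\in M_i$ and $Q_1,\dots,Q_j\in M$, and
\item $\Node(P,Q_1,\dots,Q_j)$ whenever $P\in\Omega$ and $Q_1,\dots,Q_j\in M\cup\Omega$,
\end{itemize}
for $j\ge0$. So it is computable. By the pigeonhole principle, it is unaffected by a further copy of an $M_i$ that already occurs $n2^{2^n}$ times.

Call $(\Prof(T),\Fin(T))$ the \emph{value} of $T$. By induction on contexts, \eqref{node} and \eqref{finnode}--\eqref{finlim} assign to each context $C$ a function, on the finite set of potential values, that sends the value of $T$ to that of $C[T]$. Call this function, together with the set of values of the side frames, the \emph{value} of $C$. Each clause in the definition of regular frames and contexts acts computably on values. For $C^\omega$ this holds because the values of the $T^l$ are eventually periodic. Only boundedly many arguments need be considered in the first clause. Closing under the clauses thus computes the set of values of regular frames, and Lemma \ref{fmpcrit} decides the FMP.

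By J\'onsson's Lemma, $\gd+\varphi$ is tabular iff it has the FMP and only finitely many finite co-trees validate $\varphi$, up to isomorphism. These co-trees are recognized by the finite tree automaton with transition function $\Node$ and the valid profiles as accepting states. Finiteness of the language of a tree automaton is decidable \cite{TATA}.
\end{proof}

\subsection{The Lower Bound}

We first show that formulas can describe frames whose points carry data. Fix a nonempty finite set of \emph{bits}. A \emph{literal} is a bit or its negation, and $\bar\ell$ is the opposite of $\ell$. A \emph{marked frame} is a well-founded frame with an assignment of truth values to the bits at each point.

A \emph{pattern} is a number $r\ge1$, written in unary, with a positive Boolean combination of atoms $[\ell]_i$, where $1\le i\le r$. It \emph{occurs} in a marked frame if some $\up x$ splits into nonempty consecutive intervals $I_1<\dots<I_r$ that make the combination true. Here $[\ell]_i$ means that $\ell$ holds throughout $I_i$. A \emph{request} is a pair $(\ell,\ell')$ of literals. It is \emph{met} if every point satisfying $\ell$ has a child satisfying $\ell'$.

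\begin{Lemma}\label{code}
From finitely many patterns and requests one can compute, in polynomial time, formulas $\varphi,\psi$ with the following properties.
\begin{enumerate}[\normalfont(i)]
\item If some marked frame avoids the patterns and meets the requests, then $\psi\notin\gd+\varphi$.
\item If a well-founded frame validates $\varphi$ and refutes $\psi$, then some nonempty upset $U$ of it has a marking that avoids the patterns. This marking meets the requests if all principal upsets of $U$ are finite.
\end{enumerate}
\end{Lemma}

\begin{proof}
\emph{Coding literals by co-trees.} Number the literals $1,\dots,k$. For $0\le j\le k$, let $H_j$ consist of a co-root above two disjoint chains with $j+1$ and $2k+3-j$ elements, and let $G_j=\langle H_j\rangle$. We claim:
\begin{equation}\label{rigid}
\text{if a bi-p-morphism maps $G_i$ or $H_i$ onto $G_j$ or $H_j$, then $i=j$.}
\end{equation}
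As $G_j$ maps onto $H_j$, we may take the target to be $H_j$. The image of $H_i$ is then a principal downset containing both minimal points, so $H_i$ maps onto $H_j$. Every maximal chain of $H_i$ maps onto a maximal chain, and both maximal chains of $H_j$ arise in this way. Comparing the shortest chains gives $j\le i$, and comparing the longest gives $i\le j$.

Let $G=\langle G_0,\dots,G_k\rangle$, with co-root $*$. A \emph{decoding} of a frame $T$ is an order preserving map $f\colon T\to G$ such that, for $U=f^{-1}(*)$, the up condition holds everywhere, the down condition holds outside $U$, and $U\subseteq\up(T\sm U)$. For $y\notin U$, it restricts to a bi-p-morphism of $\down y$ onto $\down f(y)$.

A condition $\delta$ of polynomial size says that variables $p_g$ ($g\in G$) have the values $f^{-1}[\up g]$ for a decoding $f$. Indeed, the equations $\bigvee_gp_g=\top$ and $p_g\land p_h=p_{g\vee h}$ say that they come from an order preserving map. For a child $g$ of $h$ we then have $f^{-1}(g)=p_g\sm p_h$. We require $f^{-1}(g)\subseteq\down f^{-1}(h)$, and also $f^{-1}(h)\subseteq\up f^{-1}(g)$ if $h\ne*$. Finally we require $p_*\le\coneg p_*$.

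Given a marked frame $S$, form $\widehat S$ by attaching immediately below each $x\in S$ a copy of $G_0$, and a copy of $G_\ell$ for each literal $\ell$ true at $x$. This frame has an obvious decoding. We claim that \emph{every} decoding $f$ of $\widehat S$ has $U=S$ and maps each attached copy of $G_i$ onto $G_i$.

If $S\nsubseteq U$, the up condition gives $x\in S$ mapped to the co-root of some $G_j$. Each copy attached at $x$ then maps onto $G_j$ or $H_j$. This contradicts \eqref{rigid}, since at least two indices occur at $x$. So $S\subseteq U$. Now consider an attached copy of $G_i$. Its minimal points are outside $U$, so it has a point $y$ that is maximal outside $U$. Then $\down y$ maps onto some $G_j$. Not being a chain, $\down y$ is $G_i$ or $H_i$. Hence $i=j$, and $\down y$ is the whole copy because $|H_i|<|G_i|$.

\smallskip
\emph{Reading the marks.} Let $f$ be a decoding of a well-founded frame. The \emph{anchor} of $y\notin U$ is the least point of $U$ above $y$. A point of $U$ \emph{carries} $\ell$ if it is the anchor of a point of $f^{-1}[G_\ell]$. For upsets $q'\subseteq q\subseteq U$ and $Z=q\sm q'$, put
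\[
\Car_\ell(Z)\coloneqq\up\big((f^{-1}[G_\ell]\cap\down Z)\sm\down(U\sm q)\big).
\]
This definable set is generated by the points of $f^{-1}[G_\ell]$ with anchor in $Z$. Let $\Theta$ be the conjunction of the following conditions. Each uses new variables, and is imposed only when these are nested subsets of $U$ as indicated.

(a) For each literal $\ell$: if $Z=q\sm q'$ is nonempty, then $\Car_\ell(Z)\cup\Car_{\bar\ell}(Z)\ne\emptyset$ and $Z\nsubseteq\Car_\ell(Z)\cap\Car_{\bar\ell}(Z)$. This holds for all $q'\subseteq q$ iff each point of $U$ carries exactly one of $\ell,\bar\ell$. For one direction take $Z$ to be a singleton, and for the other consider a minimal point of $Z$. So (a) makes $U$ a marked frame.

(b) For each pattern, with $q_1\supseteq\dots\supseteq q_{r+1}=\emptyset$ and $Z_i=q_i\sm q_{i+1}$: if $Z_1\cap\down Z_2\cap\dots\cap\down Z_r\ne\emptyset$, then the Boolean combination is false when $[\ell]_i$ is read as $\Car_{\bar\ell}(Z_i)=\emptyset$. An occurrence of the pattern violates this with $Z_i=I_i$. Conversely, a violation yields an occurrence with $I_i=Z_i\cap\up x$, for any $x$ in the intersection, since the combination is positive.

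(c) For each request $(\ell,\ell')$, with $q''\subseteq q'\subseteq q$, $Z=q'\sm q''$ and $Z'=q\sm q'$: if $Z\ne\emptyset$, $\Car_{\bar\ell}(Z)=\emptyset$ and $U\cap\down Z\subseteq q'\cup\down Z'$, then $\Car_{\ell'}(Z')\ne\emptyset$. The hypotheses force all children in $U$ of a minimal point of $Z$ into $Z'$. So (c) holds when the request is met. The converse holds when the principal upsets of $U$ are finite: take $q'=\up x$, $Z=\{x\}$, and $Z'$ the set of children of $x$ in $U$.

Put $\varphi=\delta^*\to\Theta^*$ and $\psi=\neg\delta^*$. For $S$ as in (i), every decoding of $\widehat S$ recovers $S$ with its marking. So $\widehat S$ validates $\varphi$ and refutes $\psi$. In (ii), the frame has a decoding under which $\Theta$ holds for all values of the remaining variables.
\end{proof}

\begin{Corollary}\label{nofmp}
Some finitely axiomatizable extension of $\gd$ lacks the FMP.
\end{Corollary}

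\begin{proof}
Use one bit $b$, no requests, and the pattern $[b]_1\lor[\bar b]_1$ with $r=1$. The chain $\omega$ with alternating marks avoids it, so $\psi\notin\gd+\varphi$. But the pattern occurs at the co-root of any finite marked frame. So every finite co-tree validating $\varphi$ validates $\psi$.
\end{proof}

\begin{Proposition}\label{hard}
Deciding whether $\psi\in\gd+\varphi$ is $\EE$-hard.
\end{Proposition}

\begin{proof}
Alternating exponential space equals $\EE$ \cite{CKS}. Fix an alternating machine that uses exponential space, in which every nonhalting configuration has a $0$-successor and a $1$-successor. For an input $w$, choose $m\ge2$, polynomial in $|w|$, such that the computation fits in $2^m$ cells without visiting the two end cells. Increasing $m$ by a constant, we may assume that an accepted $w$ has an accepting tree with fewer than $2^{2^m}$ configurations on each branch. The \emph{content} of a cell includes the state if the head is there. The content of an inner cell $i$ in the $d$-successor is then given by a local rule from $d$ and the contents of cells $i-1,i,i+1$.

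A mark consists of an $m$-bit \emph{address}, a content, a state, and six bits called \emph{parity}, \emph{direction}, \emph{clock}, \emph{carry}, $r_0$ and $r_1$. The two requests say that a point satisfying $r_d$ has a child of direction $d$. We impose the following on every principal upset.
\begin{enumerate}[(M1)]
\item The address of a child is that of its parent plus one, modulo $2^m$. The parity changes exactly when the child has address $0$. Otherwise the child inherits state and direction. This divides branches into \emph{rows}.
\item The carry is $1$ at address $0$, and elsewhere is the conjunction of the clock and carry of the parent. At the last address, clock and carry are not both $1$. If there is a row above, the clock is the sum modulo $2$ of the clock and carry at the same address in that row.
\item End cells are blank. If there is a row above, the other contents follow from it by the local rule for the current direction. Where the content includes a state, it agrees with the state in the mark.
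\item If there is a co-root, it has address $0$, and the contents in its row are those of the initial configuration.
\item No state is rejecting. A point of direction $d$ whose address is not the last satisfies $r_d$. At the last address, both $r_0$ and $r_1$ hold if the state is universal, and at least one holds if it is existential.
\end{enumerate}

A violation involves at most four points of a principal upset, whose marks satisfy a Boolean formula of polynomial size. Their positions are specified by requiring the stretches between and above them to be empty, or arbitrary, or made of at most two intervals of prescribed parity. Represent each of these points by an interval satisfying $\bigwedge_b([b]_i\lor[\bar b]_i)$, and put the formula in negation normal form. This gives boundedly many patterns of polynomial size. Avoiding them implies (M1)--(M5). The converse holds too, since under (M1) an interval with constant mark is a singleton.

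Let $\varphi,\psi$ be given by Lemma \ref{code}. If $w$ is accepted, write out an accepting tree cell by cell, from the co-root downwards, with the clock bits of the first row equal to $0$. This marked frame shows that $\psi\notin\gd+\varphi$.

Conversely, let $\psi\notin\gd+\varphi$. Corollary \ref{decide} and Lemma \ref{code}(ii) give a marked frame $U$ satisfying (M1)--(M5). By (M2), the binary number formed by the clock bits increases by one from each complete row to the next one below. Each $\up x$ in $U$ is well-ordered. If it were infinite, its first $\omega$ points would thus yield an infinite decreasing sequence of natural numbers. So all $\up x$ are finite, $U$ has a co-root, and the requests are met. Following the requests from the co-root produces a computation tree on $w$ without rejecting states, which is finite because of the clock. Thus $w$ is accepted. Since $\EE$ is closed under complement, we are done.
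\end{proof}

\subsection{The Complexity of Local Tabularity}

The next lemma applies to finite combs the selection that \cite{MM} performs on infinite comb-like spaces.

\begin{Lemma}\label{small}
If a formula $\varphi$ with $n$ subformulas is refuted by a finite comb, then it is refuted by some $\C_k$ with $k\le2n+1$.
\end{Lemma}

\begin{proof}
Fix a refuting valuation $V$, and select an index $i$ such that $x_i$ or $x_i'$ refutes $\varphi$. For each subformula $\alpha\gets\beta$, select the least $i$ such that $x_i$ or $x_i'$ lies in $V(\alpha)\sm V(\beta)$, if there is one. For each subformula $\alpha\to\beta$, select the greatest $i$ with $x_i\in V(\alpha)\sm V(\beta)$, if there is one. The points with selected indices form a comb of the required size.

Suppose that a selected point $z$ satisfies a subformula $\alpha\gets\beta$, or refutes a subformula $\alpha\to\beta$. Then either $z$ is its own witness, or the index selected for that subformula provides one. By induction, restriction to the smaller comb preserves the truth values of all subformulas.
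\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Corollary \ref{decide} and the bound on the construction of $\Gamma$ give (i) and the upper bound in (ii). The lower bound is Proposition \ref{hard}. Part (iii) consists of Corollary \ref{nofmp} and Proposition \ref{fmp}.

For (iv), Theorem \ref{known} says that $\gd+\varphi$ is locally tabular iff $\varphi\notin Log(FC)$. By Lemma \ref{small}, this can be certified by a comb of linear size with a valuation. For hardness, let $\gamma$ be a formula without $\gets$, let $q$ be a new variable, and put $\varphi=\neg\neg\gamma\lor q\lor\neg q$. If $\gamma$ is a classical tautology, then $\varphi\in Log(FC)$ by Glivenko's Theorem. Otherwise $\C_1$ refutes $\varphi$: give the variables of $\gamma$ constant values that falsify it, and make $q$ true only at the co-root.
\end{proof}

\section{Undecidability in Width Two}

Consider the formulas
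\[
bw_k\coloneqq\bigvee_{i=0}^k\Big(p_i\to\bigvee_{j\ne i}p_j\Big)\quad\text{and}\quad bd_2\coloneqq p\lor(p\to(q\lor\neg q)).
\]
A poset validates $bw_k$ iff no principal upset contains an antichain of $k+1$ points, and validates $bd_2$ iff it has no chain of three points. Note that $\gd=\bipc+bw_1$.

\begin{Theorem}\label{width}
For finitely axiomatized extensions of $\bipc+bw_2+bd_2$, local tabularity, tabularity, the FMP, and derivability from the given axioms are all undecidable. Hence, for $k\ge1$, each of these problems is decidable over $\bipc+bw_k$ iff $k=1$.
\end{Theorem}

\begin{proof}
By Berger \cite{Berger}, it is undecidable whether a finite set of Wang tiles can tile $\omega\times\omega$, and some set admits a tiling but no doubly periodic one. Taking products with that set, we may restrict attention to tile sets with no doubly periodic tiling. Given such a set, number the triples in $\text{tiles}\times\mathbb Z_3\times\mathbb Z_3$ as \emph{colours} $1,\dots,m$. Put $k=2m+3$ and $D=k+m+1$.

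\smallskip
\emph{The intended algebra.} Suppose that a tiling exists. Colour $(x,y)$ by its tile and the residues of $x$ and $y$. Form a graph from:
\begin{itemize}
\item the grid $\omega\times\omega$ with its usual edges;
\item a path $a_0,\dots,a_k$, with $a_k$ adjacent to all grid points;
\item for each colour $i$ that occurs, a path of $i$ new vertices, the first of which is adjacent to all grid points of colour $i$.
\end{itemize}
All vertices other than $a_0,\dots,a_{k-1}$ are within distance $m+1$ of $a_k$, and the diameter is at most $D$. Order the vertices and edges by placing each edge below its two ends. The algebra $\mathbf A$ of upsets of this poset validates $bw_2$ and $bd_2$. Its regular elements, those with $p=\neg\neg p$, form a Boolean algebra, which we identify with the power set of the vertex set. The term $\Diamond p\coloneqq\neg\neg\coneg\neg p$ gives the set of vertices at distance at most one from a vertex in $p$.

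From $b=\{a_0\}$, the set $L_j$ of vertices at distance $j$ from $a_0$ is obtained by $\Diamond$ and Boolean operations. The set of grid points of colour at least $i$ is
\[
L_{k+1}\land\Diamond(L_{k+2}\land\Diamond(\cdots\land\Diamond L_{k+1+i})).
\]
So the colour classes are the values of terms $h_1(b),\dots,h_m(b)$. Let $H^c$ be the union of the classes with first residue $c$. For a set $Y$ of grid points,
\[
e_1(Y)\coloneqq\bigcup_{c\in\mathbb Z_3}\big(H^c\cap\Diamond(Y\cap H^{c+1})\big)=\{(x,y):(x+1,y)\in Y\}.
\]
This is a term in $b$ and $Y$. The second residues give a term $e_2$ for the vertical shift. All these terms depend only on the tile set.

\smallskip
\emph{Seeds.} Call an element $b$ of any bi-Heyting algebra a \emph{seed} if:
\begin{itemize}
\item the $h_i=h_i(b)$ are pairwise disjoint regular elements whose Boolean join $h$ is nonzero;
\item $e_1$ and $e_2$ restrict to commuting endomorphisms of the Boolean algebra $B$ of regular elements below $h$;
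\item $h_i\land e_1(h_j)=0$ when the tile of $j$ cannot stand to the right of that of $i$, and $h_i\land e_2(h_j)=0$ when it cannot stand above it.
\end{itemize}
This is a universal first-order property of $b$, and $\{a_0\}$ is a seed of $\mathbf A$. Any seed yields a tiling: fix an ultrafilter of $B$, and give $(x,y)$ the tile of the unique $i$ for which $e_1^xe_2^y(h_i)$ is in the ultrafilter. If $B$ is finite, this tiling is doubly periodic for large $x$ and $y$. So no finite algebra has a seed.

The downset $\Phi=\down\{a_0,\dots,a_{k-1}\}$ has $2k$ points. Among any $4^k+1$ distinct elements of $\mathbf A$ there are therefore $p\nleq q$ that agree on $\Phi$. The upset $p\gets q$ is nonempty and disjoint from $\Phi$. As $k>2m+2$, the vertex $a_0$ is farther from the vertices in $p\gets q$ than any other vertex. Thus $\mathbf A$ satisfies the following sentence $\sigma$:
\begin{quote}
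if $p_0,\dots,p_{4^k}$ are distinct, then $\neg\Diamond^j(p_i\gets p_{i'})$ is a seed for some $i,i'\le4^k$ and $j<D$.
\end{quote}
This sentence is equivalent to a universal one, computable from the tile set.

\smallskip
\emph{The logic.} Put $d(p)=\coneg\neg p$, which denotes $\up\down p$, and let $\eta$ be $d^{D+2}(p)\to d^{D+1}(p)$. In $\mathbf A$ we have $d^{D+1}(p)=1$ for all $p\ne0$, so $\mathbf A$ validates $\eta$. The same equality holds in every SI algebra validating $\eta$. Indeed, $d^{D+1}(p)$ is then a clopen upset and downset of the dual space, and a nontrivial such set would give a direct decomposition. In all these algebras, $\neg d^{D+1}(\alpha\gets\beta)$ is the truth value of $\alpha\le\beta$. Hence we can compute formulas $\varphi$ and $\rho$ whose validity in them expresses, respectively, $\sigma$ and having at most $4^k$ elements. Let
\[
L\coloneqq\bipc+bw_2+bd_2+\eta+\varphi.
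\]

If there is no tiling, there are no seeds, so all SI algebras of $L$ have at most $4^k$ elements. Then $\rho\in L$, and $L$ is tabular, locally tabular, and has the FMP. If there is a tiling, the finite SI algebras of $L$ still validate $\rho$, whereas $\mathbf A$ validates $L$ and refutes $\rho$. Then $\rho\notin L$ and $L$ lacks the FMP, so it is neither tabular nor locally tabular. The last assertion of the theorem follows from this and Theorem \ref{main}, since $bw_2$ implies all later width axioms.
\end{proof}

\end{document}
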